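\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{{\rm d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\def\dist{\mathrm{dist}}

\begin{document}

\title[The PME in a tube: a short proof]{A short proof of convergence in relative error for the Porous Medium equation in a tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonnegative, compactly supported solutions to $\partial_t u=\Delta u^m$, $m>1$, in a tube $D\times\RR$ with zero boundary values. A theorem of Audrito, G\'arriz and Quir\'os states that their fronts stay within a bounded distance of $\pm c_\ast\ln t$ and that, behind the fronts, they approach the Friendly Giant in \emph{relative error}. We give a short proof of this theorem by comparing the \emph{potential} of the solution with two explicit functions. Traveling waves are not needed as barriers. The same argument shows that the relative error decays exponentially with the distance to the front, and that the free boundary is a locally \emph{Lipschitz} graph.
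\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}
Let $m>1$, let $D\subset\RR^N$ be a bounded domain with smooth boundary, and write $x=(z,y)$ for the points of the \emph{tube} $\Omega=D\times\RR$. This paper concerns the behaviour for large times of the solution to the Porous Medium equation (PME)
\begin{equation}\label{eq:PME}
\begin{cases}
\partial_tu=\Delta u^m \quad &\text{ in }\Omega\times(0,\infty),\\
u=0 &\text{ in }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0 &\text{ in }\Omega,
\end{cases}
\end{equation}
where
\begin{equation}\label{eq:Data}
u_0\geq0,\qquad u_0\not\equiv0,\qquad u_0\in C_0(\overline\Omega),\qquad u_0^m\in C^1(\overline\Omega).
\end{equation}
Here $C_0(\overline\Omega)$ denotes the continuous functions that have compact support and vanish on $\partial\Omega$.

The solution loses mass through the wall of the tube while its support grows along the axis. Two fronts form at a distance of order $\ln t$ from the origin, and between them $u$ is close to a solution that does not depend on $y$. This picture comes from \cite{V07,GG}; see \cite{AV} for the $p$-Laplacian. The main theorem of \cite{AGQ} makes it uniform up to the wall, and our purpose is to prove that theorem in a simpler way. We first describe these works.

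\subsection*{The transformed problem.} The results are usually stated for
\begin{equation}\label{eq:Rescaling}
v(x,\tau)=(t+t_0)^{\frac1{m-1}}u(x,t),\qquad \tau=\ln(t+t_0),
\end{equation}
with a suitable $t_0>0$. This function vanishes on $\partial\Omega$, equals $t_0^{1/(m-1)}u_0$ at $\tau=\ln t_0$, and solves
\begin{equation}\label{eq:Reaction}
\partial_\tau v=\Delta v^m+\frac{v}{m-1}.
\end{equation}
Its upper front is $\Gamma_v^+(z,\tau):=\sup\{y: v(z,y,\tau)>0\}$. The lower one is treated by changing $y$ into $-y$.

\subsection*{The work of Aronson and Peletier.} In the bounded domain $D$, solutions converge in relative error to the \emph{Friendly Giant}
\[
U(z,t)=t^{-\frac1{m-1}}\Phi(z),
\]
see \cite{AP}. From that paper we need only the existence of the profile.

\begin{thm}(\cite[Proposition 1]{AP})\label{thm:AP}
The problem
\[
-\Delta\Phi^m=\tfrac1{m-1}\Phi\quad\text{in }D,\qquad \Phi=0\quad\text{in }\partial D,
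\]
has exactly one nonnegative, nontrivial solution. It is smooth and positive in $D$, and $\Phi^m$ belongs to $C^1(\overline D)$ and has negative outer normal derivative on $\partial D$.
\end{thm}

\subsection*{The work of V\'azquez.} In \cite{V07} it is shown that $v\to\Phi$ locally uniformly, and that the fronts move with the speed of a traveling wave. The following part of that analysis defines the objects $c_\ast$ and $\varphi$ which appear in the main theorem.

\begin{thm}(\cite[Theorem 3.1]{V07})\label{thm:Wave}
There are $c_\ast>0$, $\xi_0\in\RR$ and a nontrivial $\varphi\in C(\overline\Omega)$ such that $\varphi(z,y-c_\ast\tau)$ is a weak solution to \eqref{eq:Reaction} in $\Omega\times\RR$, and
\[
0\leq\varphi(z,\xi)\leq\Phi(z),\qquad \partial_\xi\varphi\leq0,\qquad \varphi(z,\xi)=0\quad\text{for }\xi\geq\xi_0.
\]
\end{thm}
We fix such a wave, for the given $m$ and $D$, and set $\Gamma_\varphi^+(z):=\inf\{\xi:\varphi(z,\xi)=0\}$.

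\subsection*{The work of Gilding and Goncerzewicz.} By means of an invariance principle, it is proved in \cite{GG} that
\begin{equation}\label{eq:Speed}
c_\ast=\frac{1}{(m-1)\sqrt{\lambda_1(D)}},
\end{equation}
where $\lambda_1(D)$ is the principal Dirichlet eigenvalue of $-\Delta$ in $D$. The same paper shows that near the front $v$ converges, in absolute error, to a translate of the wave, and gives asymptotic bounds for $\Gamma_v^+(z,\tau)-c_\ast\tau$; the lower bound is pointwise in $z$. We use none of these results, and we recover \eqref{eq:Speed} along the way.

\subsection*{The work of Audrito, G\'arriz and Quir\'os.} The proof of \cite[Theorem 1.4]{AGQ}, for a general section, has three stages. Convergence in relative error on bounded sets is derived from a positivity estimate of \cite{AP}. An exponential rate at $y=0$ is then obtained from an auxiliary one-dimensional reaction-diffusion problem.\footnote{We refer throughout to the arXiv version of \cite{AGQ}. Lemma 2.3 (ii) there needs a correction: on a fixed interval with boundary value $1-\vep$, the solution of the auxiliary problem stays below a steady state which is strictly smaller than $1$. The rate drawn from that lemma, Corollary 2.4, is nevertheless true, by the case $y=0$ of \eqref{eq:MainInner} below.} Finally, this rate is used to trap $v$ between two modulated waves $f(\tau)\varphi(z,y-g(\tau))$, where $f$ and $g$ solve systems of ODEs. The H\"older continuity of the front is taken from the general regularity theory.

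\subsection*{Our main result.} The next statement contains \cite[Theorem 1.4]{AGQ}. It adds the rate \eqref{eq:MainInner}, and it replaces H\"older by Lipschitz continuity.

\begin{thm}\label{thm:Main}
Assume \eqref{eq:Data}. There exist $\beta>0$, depending on $m$ and $D$, and $t_0,C,T>0$, depending also on $u_0$, such that the function $v$ in \eqref{eq:Rescaling} has the following properties for all $\tau\geq T$.

\noindent{\rm (i)} For all $(z,y)\in\Omega$,
\begin{equation}\label{eq:MainInner}
0\leq1-\frac{v(z,y,\tau)}{\Phi(z)}\leq Ce^{-\beta(c_\ast\tau-|y|)}.
\end{equation}
In particular, for every $c\in(0,c_\ast)$,
\[
\lim_{\tau\to+\infty}\ \sup_{z\in D,\;|y|\leq c\tau}\bigg|\frac{v(z,y,\tau)}{\Phi(z)}-1\bigg|=0.
\]

\noindent{\rm (ii)} $v(\cdot,\tau)=0$ in $D\times\{|y|\geq c_\ast\tau+C\}$. In particular, for every $c>c_\ast$ it vanishes in $D\times\{|y|\geq c\tau\}$ once $\tau$ is large.

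\noindent{\rm (iii)} The function $\Gamma_v^+(\cdot,\tau)$ is locally Lipschitz in $D$, and
\begin{equation}\label{eq:MainFB}
\sup_{z\in D}|\Gamma_v^+(z,\tau)-\Gamma_\varphi^+(z)-c_\ast\tau|\leq C.
\end{equation}
Moreover, $\sup_{z\in D}\Gamma_v^+(z,\tau)/\tau\to c_\ast$ as $\tau\to+\infty$.
\end{thm}

The idea is to apply the comparison principle to the potential $P=(-\Delta)^{-1}u$ instead of $u$. The potential is positive in the whole tube already at $t=0$, where it has size $\Phi^me^{-\sqrt{\lambda_1}|y|}$, so we do not have to follow the spreading of the support. The potential of the Friendly Giant has size $\Phi^mt^{-1/(m-1)}$, and the two sizes agree when $|y|=c_\ast\ln t$. One explicit barrier on each side of this curve gives (i) and (ii), and with them the location of the front. The second barrier also gives its regularity.

The tools have the following origins. Potentials were used for the PME by Pierre \cite{Pierre}, and the equation they solve is the dual PME, see \cite{BHV}. The passage from bounds on $P$ to bounds on $u$ is that of Bonforte and V\'azquez \cite[Proposition 4.2]{BV}. The role of the separated harmonic functions of the tube was recognized in \cite{GG}. Our first barrier is a variant of the cosine subsolution in \cite[Section 2]{AGQ}, and the second is the dual form of the classical blow-up solution with quadratic pressure \cite{VBook}. The Lipschitz estimate adapts the argument of Alt \cite{Alt} for the dam problem. It replaces the reflections in tilted planes used in the whole space \cite{CVW,LWZ}, which do not preserve the tube.

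\subsection*{Structure of the paper.} Section \ref{Sec:Potential} introduces the potential and its comparison principle. The relative error is estimated in Section \ref{Sec:Inner} and the free boundary is studied in Section \ref{Sec:FB}. In Section \ref{Sec:Proof} we identify the speed and collect the results.

\section{The potential and the dual equation}\label{Sec:Potential}
We write
\[
a:=\frac1{m-1},\qquad \mu:=\sqrt{\lambda_1(D)},\qquad c_0:=\frac a\mu,
\]
so that $ma=a+1$. Positive constants called $C$ or $k$, with or without indices, depend only on $m$, $D$ and $u_0$. We use two standard facts about the PME, for which we refer to \cite{VBook}.
\begin{itemize}
\item[(S1)] Problem \eqref{eq:PME} has a unique bounded, nonnegative weak solution $u$. It is continuous in $\overline\Omega\times[0,\infty)$ and smooth where $u>0$ and $t>0$. In $\Omega$, or in a half-tube $D\times(Y,\infty)$, it lies below any bounded, continuous, nonnegative weak solution that dominates it on the parabolic boundary.
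\item[(S2)] The function $t\mapsto t^au(x,t)$ is nondecreasing (B\'enilan and Crandall \cite{BC}).
\end{itemize}

Let $\omega>0$ be a principal Dirichlet eigenfunction of $D$. The functions $\omega(z)e^{\pm\mu y}$ are harmonic in $\Omega$. By Hopf's lemma and Theorem \ref{thm:AP}, both $\omega$ and $\Phi^m$ are comparable to $\dist(z,\partial D)$. Since \eqref{eq:Data} gives $u_0^m\leq C\,\dist(z,\partial D)$, we can fix $t_0>0$ such that $u_0\leq U(\cdot,t_0)$. We also fix $R>0$ such that $u_0=0$ for $|y|\geq R$. By (S1),
\begin{equation}\label{eq:Giant}
u(z,y,t)\leq(t+t_0)^{-a}\Phi(z)\quad\text{ in }\Omega\times[0,\infty).
\end{equation}

We define
\[
P(x,t):=\int_t^\infty u^m(x,s)\,\rd s,\qquad P_0:=P(\cdot,0),\qquad Z(x,t):=\int_0^tu^m(x,s)\,\rd s=P_0(x)-P(x,t).
\]
By \eqref{eq:Giant}, these functions are continuous up to the boundary, and
\begin{equation}\label{eq:PUpper}
0\leq aP(z,y,t)\leq(t+t_0)^{-a}\Phi^m(z).
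\end{equation}
Integrating the PME in time we find, for each $t\geq0$ and in the sense of distributions in $\Omega$,
\begin{equation}\label{eq:PEq}
-\Delta P=u,\qquad \Delta Z=u-u_0,\qquad\text{while}\qquad -\partial_tP=\partial_tZ=u^m.
\end{equation}

\begin{lem}\label{lem:Initial}
There are $k,C>0$ such that
\[
k\,\Phi^m(z)e^{-\mu|y|}\leq aP_0(z,y)\leq C\,\Phi^m(z)e^{-\mu|y|}\quad\text{ in }\Omega.
\]
\end{lem}
\begin{proof}
The function $P_0$ is nonnegative, nontrivial and superharmonic, hence positive in $\Omega$. Hopf's lemma and \eqref{eq:PUpper} give $k_1\omega e^{-\mu|y|}\leq P_0\leq C_1\omega e^{-\mu|y|}$ for $|y|\leq R$. For $y>R$, the function $P_0$ is harmonic and $0\leq P_0\leq C\omega$. Given $\vep>0$, the inequalities
\[
k_1\omega e^{-\mu y}-\vep\omega e^{\mu y}\leq P_0\leq C_1\omega e^{-\mu y}+\vep\omega e^{\mu y}
\]
therefore hold on the boundary of $D\times(R,Y)$ for all large $Y$. By the maximum principle they hold inside. We let $Y\to\infty$ and then $\vep\to0$, and argue in the same way for $y<-R$.
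\end{proof}

By \eqref{eq:PEq}, the \emph{dual equation}
\begin{equation}\label{eq:Dual}
\partial_tW=(\Delta W)_+^m
\end{equation}
is satisfied by $-P$ in $\Omega$, and by $Z$ in $D\times\{|y|>R\}$. Let $G\subset\RR^{N+1}$ be open and bounded, and let $S>0$. We consider functions $W\in C(\overline G\times[0,S])$ such that $\partial_tW$ and the distributional Laplacian $\Delta W$ are continuous in $G\times(0,S]$. Such a function is a \emph{subsolution} if \eqref{eq:Dual} holds there with $\leq$, and a \emph{supersolution} if it holds with $\geq$.

\begin{lem}\label{lem:Comparison}
If $W_1$ is a subsolution, $W_2$ is a supersolution, and $W_1\leq W_2$ for $t=0$ and for $x\in\partial G$, then $W_1\leq W_2$ in $G\times(0,S]$.
\end{lem}
\begin{proof}
Otherwise, for some $\vep>0$, the function $W_1-W_2-\vep t$ attains a positive maximum at a point $(x_1,t_1)\in G\times(0,S]$. At this point
\[
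(\Delta W_1)_+^m-(\Delta W_2)_+^m\geq\partial_t(W_1-W_2)\geq\vep,
\]
so $\Delta(W_1-W_2)>0$. By continuity, $(W_1-W_2)(\cdot,t_1)$ is strictly subharmonic near $x_1$, and so it cannot have a maximum at $x_1$.
\end{proof}

\section{Convergence in relative error in expanding cylinders}\label{Sec:Inner}

\begin{prop}\label{prop:Inner}
Let $\gamma:=(m\|\Phi\|_{L^\infty(D)}^{m-1})^{-1/2}$ and $\beta:=\frac12\min\{\gamma,1/c_0\}$. Then
\[
1-\frac{u(z,y,t)}{U(z,t)}\leq Ce^{-\beta(c_0\ln t-|y|)}\quad\text{ in }\Omega\times(0,\infty).
\]
\end{prop}
\begin{proof}
\emph{Step 1: A lower bound for the potential.} Given $L>0$, and with $k$ as in Lemma \ref{lem:Initial}, we set
\[
q(y):=\frac{\cosh(\gamma y)}{\cosh(\gamma L)},\qquad t_L:=k^{-1/a}e^{L/c_0},\qquad Q(z,y,t):=\frac1a\,(t+t_L)^{-a}\,\Phi^m(z)\,(1-q(y))^{a+1}
\]
in $G=D\times(-L,L)$. Since $q''=\gamma^2q$, we have $-\big((1-q)^{a+1}\big)''\leq ma\gamma^2q(1-q)^a$. The equation of $\Phi$ and the choice of $\gamma$ then give
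\[
-\Delta Q\leq(t+t_L)^{-a}\,\Phi\,(1-q)^a\big[1-q+m\gamma^2\Phi^{m-1}q\big]\leq(t+t_L)^{-a}\,\Phi\,(1-q)^a.
\]
The $m$-th power of the right-hand side equals $-\partial_tQ$, so $-Q$ is a supersolution to \eqref{eq:Dual}. On $\partial G$ we have $Q=0\leq P$. At $t=0$, Lemma \ref{lem:Initial} gives
\[
aQ\leq t_L^{-a}\Phi^m=ke^{-\mu L}\Phi^m\leq aP_0\quad\text{ in }G.
\]
Lemma \ref{lem:Comparison}, applied to $-P$ and $-Q$, shows that $P\geq Q$ in $G\times[0,\infty)$.

\noindent\emph{Step 2: From the potential to the solution.} By (S2), $u^m(x,s)\leq(t/s)^{a+1}u^m(x,t)$ for $0<s\leq t$. Hence
\[
aP(x,t/2)-aP(x,t)=a\int_{t/2}^tu^m(x,s)\,\rd s\leq(2^a-1)\,t\,u^m(x,t).
\]
We bound $P(x,t/2)$ from below by Step 1 and $P(x,t)$ from above by \eqref{eq:PUpper}, and we multiply by $t^a/\Phi^m$. For $|y|<L$ this yields
\[
(2^a-1)\Big(\frac uU\Big)^m\geq2^a\Big(1+\frac{2t_L}t\Big)^{-a}(1-q)^{a+1}-1\geq2^a\Big(1-\frac{2at_L}{t}-(a+1)q\Big)-1.
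\]
Since $u\leq U$ and $q(y)\leq2e^{-\gamma(L-|y|)}$, we obtain
\[
1-\frac uU\leq1-\Big(\frac uU\Big)^m\leq C\Big(e^{-(c_0\ln t-L)/c_0}+e^{-\gamma(L-|y|)}\Big).
\]
If $|y|<c_0\ln t$, we conclude by taking $L=(|y|+c_0\ln t)/2$. Otherwise the claim holds with $C=1$.
\end{proof}

\section{The free boundary}\label{Sec:FB}
Both results of this section use the same barrier. For $S>0$, let
\begin{equation}\label{eq:H}
H(x,t):=\kappa\,(2S-t)^{-a}|x|^{2a+2},\qquad \kappa^{m-1}:=a\,\big[(2a+2)(2a+N+1)\big]^{-m}.
\end{equation}
Since $\Delta|x|^{2a+2}=(2a+2)(2a+N+1)|x|^{2a}$, the function $H$ solves \eqref{eq:Dual} in $\RR^{N+1}\times[0,S]$. It vanishes at $x=0$, and $H(x,t)\geq\kappa(2S)^{-a}|x|^{2a+2}$.

\subsection*{A bound for the support.}
\begin{prop}\label{prop:Outer}
There is $C>0$ such that $u(z,y,t)=0$ whenever $|y|\geq c_0\ln(1+t)+C$.
\end{prop}
\begin{proof}
By symmetry we may assume $y>0$. Let $S\geq1$, and let $x_0=(z_0,y_0)\in\Omega$ satisfy $y_0\geq c_0\ln S+C$, with $C\geq R+1$. Then $Z$ solves \eqref{eq:Dual} in $G=\Omega\cap B_1(x_0)$. In $\overline G$, Lemma \ref{lem:Initial} gives
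\[
Z\leq P_0\leq C_1e^{-\mu(y_0-1)}\leq C_1e^{-\mu(C-1)}S^{-a}\leq\kappa(2S)^{-a},
\]
provided $C$ is large, independently of $S$ and $x_0$. Thus $Z(x,t)\leq H(x-x_0,t)$ for $x\in\overline\Omega\cap\partial B_1(x_0)$. The same holds for $x\in\partial\Omega$ and for $t=0$, where $Z=0$. By Lemma \ref{lem:Comparison}, $Z(x_0,S)\leq H(0,S)=0$, which means that $u(x_0,t)=0$ for all $t\leq S$. It remains to take $S=1+t$.
\end{proof}

\begin{rem}\label{rem:OneSided}
For $y>0$ this proof, including the upper bound for $P_0$ on which it rests, uses only \eqref{eq:Giant} and the vanishing of the initial datum for $y\geq R$. It applies to any continuous, nonnegative weak solution with these two properties.
\end{rem}

\subsection*{Lipschitz regularity.} Let $\Omega_R:=D\times(R,\infty)$. In this set $\Delta Z=u$, and both $Z$ and $u$ are continuous. The interior gradient estimate for Poisson's equation, applied to $Z(\cdot,t)-Z(\cdot,t')$, shows that $\nabla Z$ is continuous in $\Omega_R\times[0,\infty)$.

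\begin{lem}\label{lem:Monotone}
In $\Omega_R\times[0,\infty)$, the functions $u$ and $Z$ are nonincreasing in $y$, and $\partial_yZ<0$ wherever $Z>0$.
\end{lem}
\begin{proof}
We use Aleksandrov's reflection. For $Y\geq R$, the solutions $u(z,y,t)$ and $u(z,2Y-y,t)$ agree on the boundary of $D\times(Y,\infty)$, and the first one vanishes initially in this set. By (S1), the first lies below the second there. Since $Y\geq R$ is arbitrary, $u$ is nonincreasing in $y$ in $\Omega_R$, and so is $Z$.

Where $u>0$ and $t>0$, the function $g:=\partial_yu^m\leq0$ solves the linear equation
\[
\partial_tg=mu^{m-1}\Delta g+(m-1)\frac{\partial_tu}{u}\,g.
\]
If $g$ vanished at such a point $(x,t)$, the strong maximum principle would give $g(\cdot,t)=0$ in the component of $\Omega_R\cap\{u(\cdot,t)>0\}$ that contains $x$. Then $u(\cdot,t)$ would be a positive constant on the vertical half-line above $x$, against Proposition \ref{prop:Outer}. So $g<0$. Finally, if $Z(x,t)>0$, then $u(x,\cdot)>0$ on a compact interval $J\subset(0,t)$ of positive length, and $\partial_yZ(x,t)\leq\int_Jg(x,s)\,\rd s<0$.
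\end{proof}

\begin{prop}\label{prop:Lipschitz}
Let $S>0$ be such that $\Gamma(z):=\sup\{y:u(z,y,S)>0\}>R$ for all $z\in D$. Then $\Gamma$ is locally Lipschitz in $D$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:Outer}, $\Gamma$ is finite. Fix $z_1\in D$, let $x_1:=(z_1,\Gamma(z_1))$, and choose $r>0$ with $\overline{B}_{3r}(x_1)\subset\Omega_R$. We set $K:=\overline B_{3r}(x_1)\times[0,S]$ and $\eta:=\kappa(2S)^{-a}r^{2a+2}$.

\noindent\emph{Step 1: Monotonicity in a cone, up to an error.} By Lemma \ref{lem:Monotone}, for small $\sigma>0$ we have
\[
\partial_yZ+\sigma(Z-\eta)<0
\]
on the compact set $K\cap\{Z\geq\eta\}$. On the rest of $K$ this inequality holds for every $\sigma>0$. By compactness, there is $\delta\in(0,1)$ such that $\partial_eZ+\sigma(Z-\eta)\leq0$ in $K$ for all unit vectors $e$ in the cone $\{|z|\leq\delta y\}$. We fix such an $e$ and $h\in(0,r)$, and integrate along segments to get
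\begin{equation}\label{eq:AlmostCone}
Z(x+he,t)\leq\theta Z(x,t)+(1-\theta)\eta\quad\text{ in }\overline B_{2r}(x_1)\times[0,S],\qquad\text{where }\theta:=\exp(-\sigma h).
\end{equation}

\noindent\emph{Step 2: Removing the error.} Let $x_0\in B_r(x_1)$. Since $p\mapsto p_+^m$ is convex,
\[
W(x,t):=\theta Z(x,t)+(1-\theta)H(x-x_0,t)
\]
is a supersolution to \eqref{eq:Dual} in $B_r(x_0)\times(0,S]$. The solution $Z(x+he,t)$ vanishes at $t=0$. It lies below $W$ on $\partial B_r(x_0)$, by \eqref{eq:AlmostCone} and the choice of $\eta$. Lemma \ref{lem:Comparison}, evaluated at $(x_0,S)$, gives
\begin{equation}\label{eq:Cone}
Z(x_0+he,S)\leq\theta Z(x_0,S).
\end{equation}

\noindent\emph{Step 3: Conclusion.} By (S2), $Z(\cdot,S)$ and $u(\cdot,S)$ have the same zeros. By Lemma \ref{lem:Monotone}, their zero set in $\Omega_R$ is $\{y\geq\Gamma(z)\}$. Hence \eqref{eq:Cone}, with $x_0=(z,\Gamma(z))$, implies
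\begin{equation}\label{eq:Lip}
\Gamma(z')\leq\Gamma(z)+\frac{|z'-z|}{\delta}\qquad\text{if }(z,\Gamma(z))\in B_r(x_1)\text{ and }|z'-z|<\frac{\delta r}2.
\end{equation}
Taking $z=z_1$, we see that $\Gamma$ is upper semicontinuous at $z_1$. It is also lower semicontinuous, because $\{u(\cdot,S)>0\}$ is open. So \eqref{eq:Lip} applies to all $z,z'$ close to $z_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:Main}}\label{Sec:Proof}
The wave has played no role so far. We now apply our estimates to it, in order to express the result in terms of $c_\ast$ and $\Gamma_\varphi^+$.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
\emph{Step 1: $c_\ast=c_0$ and $\Gamma_\varphi^+$ is bounded.} By Theorem \ref{thm:Wave},
\[
\psi(z,y,t):=(1+t)^{-a}\varphi\big(z,y-c_\ast\ln(1+t)\big)
\]
solves the PME, satisfies \eqref{eq:Giant} with $t_0=1$, and vanishes initially for $y\geq\xi_0$. By Remark \ref{rem:OneSided}, $\psi=0$ for $y\geq c_0\ln(1+t)+C$. Since $\varphi\not\equiv0$, this forces $c_\ast\leq c_0$.

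On the other hand, $\psi(\cdot,0)$ lies above some datum satisfying \eqref{eq:Data}. By (S1) and Proposition \ref{prop:Inner}, there is $C'$ such that $\psi(z,c_0\ln t-C',t)>0$, that is,
\[
\varphi\big(z,\,c_0\ln t-C'-c_\ast\ln(1+t)\big)>0\quad\text{ for all }z\in D\text{ and all large }t.
\]
As $\varphi=0$ for $\xi\geq\xi_0$, we get $c_0\leq c_\ast$. Fixing one such $t$, we also find $\xi_1$ with $\varphi(\cdot,\xi_1)>0$ in $D$. Since $\partial_\xi\varphi\leq0$, it follows that $\xi_1\leq\Gamma_\varphi^+\leq\xi_0$.

\noindent\emph{Step 2: Back to the rescaled variables.} Let $t_0$ be as in \eqref{eq:Giant}, so that $u/U\leq v/\Phi\leq1$. For $t\geq1$, the quantities $\tau$, $\ln t$ and $\ln(1+t)$ differ by bounded amounts. Since $c_0=c_\ast$, parts (i) and (ii) follow from Propositions \ref{prop:Inner} and \ref{prop:Outer}.

By \eqref{eq:MainInner}, after enlarging $C$, we have $v(\cdot,\tau)>0$ in $D\times\{|y|\leq c_\ast\tau-C\}$. Together with (ii), this gives
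\[
c_\ast\tau-C\leq\Gamma_v^+(z,\tau)\leq c_\ast\tau+C\quad\text{ for all }z\in D\text{ and }\tau\geq T,
\]
if $T$ is large. The limit in (iii) follows, and so does \eqref{eq:MainFB}, because $\Gamma_\varphi^+$ is bounded. Finally, we take $T$ so large that $c_\ast T-C>R$. Then Proposition \ref{prop:Lipschitz}, with $S=e^\tau-t_0$, shows that $\Gamma_v^+(\cdot,\tau)$ is locally Lipschitz for every $\tau\geq T$.
\end{proof}

\end{document}
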